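# Hardness of learning programs over solvable groups via linear proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation branching programs of width three can be learned in polynomial time from membership and equivalence queries, while those of width five are cryptographically hard to learn. Width four has been open since the 1990s, as part of the question of which finite solvable groups admit efficient learning. We settle width four: under the learning parity with noise assumption, these programs cannot be predicted with any inverse-polynomial advantage, even with queries. Under the analogous assumption over a suitable prime field, the same holds for programs and expressions over every solvable group of Fitting length at least three. It also holds for depth-two modular circuits such as $\mathrm{MOD}_{15}\circ\mathrm{MOD}_2$. These classes are not known to be able to verify a digital signature, which is the usual way to disable queries. We show that it is enough for them to check a linear proof of the signature at slightly more than logarithmically many secret positions.

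## 1 Introduction

Many algorithms for learning with queries work because the target has algebraic structure. A function that is a short sum of products of univariate functions is computed by a small weighted automaton, and weighted automata over a field are learnable in polynomial time [7]. Programs over a finite group are a natural place to test how far this principle reaches, since the structure of the group controls what the programs compute [4, 6].

Both ends of the scale are understood. Bergadano, Bshouty, Tamon and Varricchio [8] learn permutation branching programs of width three, and those of width four whose permutations are even. At width five, programs simulate Boolean formulas [4], which are hard to learn even with membership queries [2]. Gavaldà, Tesson and Thérien [14] studied arbitrary groups. They obtained algorithms for nilpotent groups and some other solvable ones, and hardness for non-solvable groups.

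This leaves two questions, which to our knowledge have remained open. Are programs over $S_4$, that is, permutation branching programs of width four, learnable with queries? Does efficient learning extend to all solvable groups?

We answer both negatively, under learning parity with noise (LPN). Some assumption is needed, since all of these classes are learnable if $\mathsf{P}=\mathsf{NP}$. Our result covers every solvable group of Fitting length at least three. It does not classify all groups: those of Fitting length two whose derived subgroup is not nilpotent remain open.

The central observation is that a target need not reject every malformed query. It only has to reject those that the learner manages to ask, and it can use secret randomness to do so. With the right encoding of the inputs, this reduces the work to a conjunction of $\omega(\log n)$ small tests. Fitting length three is enough to compute such a conjunction in polynomial length.

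## 2 Overview and contributions

We first recall the standard way to disable queries. We then explain, for $S_4$, why it does not apply and what replaces it.

### 2.1 The signature method

Let $D$ be hard to learn from random examples. Angluin and Kharitonov [2] attach a digital signature to each example $v$. Their target outputs $D(v)$ if the signature is correct and $0$ otherwise. A query then either repeats a known message or receives the answer $0$, unless the learner forges a signature.

To place this target in a weak class, the input also lists all intermediate values of the verification. The target checks them with a conjunction of polynomially many local conditions.

### 2.2 Programs of width four

Let $\rho=(1\,2\,3)$ and $\tau=(1\,2)$, and let $a,b$ be parities of input bits. Conjugation by $\tau$ inverts $\rho$, so

$$\rho\cdot(\rho^{-1})^{\tau^{a}}\cdot(\rho^{-1})^{\tau^{b}}\cdot\rho^{\tau^{a+b}}=\rho^{\,a\wedge b}.$$

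In the same way, any function of $k$ parities can be computed in $\langle\rho\rangle$ with $2^k$ factors. The action of $\rho$ on the Klein four-group gives a second layer of this kind. In polynomial length we can therefore compute any function of $O(\log n)$ bits, each of which depends on $O(\log n)$ parities.

This gives conjunctions of about $\log^2 n$ conditions, far fewer than the signature method needs. Sampling the conditions does not help, because a query may violate only one of them.

We therefore require the input to contain all pairwise products of the intermediate values as well. Now every malformed input fails a random test on three parities with probability at least $1/4$. We build about $\log^{3/2}n$ random tests into the target. As long as all malformed queries are rejected, the answers carry no information about which tests were chosen. Hence a polynomial-time learner has only a negligible chance of passing them all.

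### 2.3 Contributions and road map

Section 3 fixes the models and assumptions. The contributions are as follows.

- In Section 4 we prove that queries do not help for any class that can compute the conjunctions just described.
- In Section 5 we show that this applies to programs and expressions over every solvable group of Fitting length at least three. The construction controls the exact group value on every input, so it also defeats a learner who sees that value.
- In Section 6 we apply it to modular circuits of depths two and three.
- In Section 7 we derive complete classifications for permutation branching programs by width, and for solvable groups with abelian Sylow subgroups.

## 3 Preliminaries

All groups are finite and fixed, and constants may depend on them. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators associate to the left. The lower central series of $R$ is $\gamma_1(R)=R$, $\gamma_{i+1}(R)=[\gamma_i(R),R]$, with final term $\gamma_\infty(R)$. A solvable group $G$ has *Fitting length at least three* if and only if $\gamma_\infty(\gamma_\infty(G))\neq1$.

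**Definition 3.1 (Expressions, programs, circuits).** An *expression* over $G$ is a product of constants from $G$, variables ranging over $G$, and inverses of variables. A *program* over $G$ is a product of instructions $(i,g_0,g_1)$, each evaluating to $g_{x_i}$ on a Boolean input $x$. In both cases the size is the number of factors.

A $\mathrm{MOD}_m$ gate outputs $1$ if and only if the sum of its inputs is divisible by $m$. Repeated wires and constant inputs are allowed, and the size of a circuit is its number of wires. The notation $\mathrm{MOD}_m\circ\mathrm{MOD}_q$ lists the layers from the output down.

Inverses can be eliminated at constant cost, since $x^{-1}=x^{|G|-1}$. A *permutation branching program of width $w$* is a program over $S_w$ with an acceptance condition. Our results hold whether it accepts when the product is non-trivial or when the product moves the point $1$.

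**Definition 3.2 (Prediction).** Consider a class of representations of functions $f\colon\Sigma^N\to Y$, where $\Sigma$ and $Y$ are fixed finite sets. A *predictor* receives $N$, a size bound $s$, and examples $(x,f(x))$ with $x$ drawn from an unknown distribution. A predictor *with queries* may also ask for $f(x)$ at points of its choice. Finally it receives a fresh $x$ from the distribution and, without further oracle calls, guesses $f(x)$.

The class is *predictable* (with queries) if some probabilistic polynomial-time predictor (with queries) is correct with probability at least $1/2+1/P(N+s)$. Here $P$ is a polynomial, and the bound must hold for all targets and distributions once $N+s$ is large enough.

Polynomial-time exact learning from value and equivalence queries, with any efficiently evaluable hypotheses, implies predictability with queries [1]. Our negative results therefore exclude exact learning too.

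**Definition 3.3 (Affine tests).** Let $q$ be prime. An *affine test of arity $k$* on $\mathbb F_q^N$ is a function $z\mapsto\psi(\ell_1(z),\dots,\ell_k(z))$, where the $\ell_i$ are affine forms and $\psi\colon\mathbb F_q^k\to\{0,1\}$ is arbitrary. The class $\mathcal J_q$ consists, for each $n\ge2$, of the affine tests of arity $\lceil\log_2n\rceil$ on $\mathbb F_q^n$. Each is assigned size $n$.

Cryptographic security is always against polynomial-size circuits. We use the following two assumptions.

- **$\mathrm{LPN}_q$.** For every constant $\eta\in(0,1/2)$, polynomially many samples $(a,\langle a,\theta\rangle+e)$ are indistinguishable from uniform. The secret $\theta$ and each $a$ are uniform in $\mathbb F_q^\lambda$. Each $e$ is zero with probability $1-\eta$ and is otherwise a uniform non-zero element. The case $q=2$ is ordinary LPN.
- **$\mathrm H_q$.** One-way functions exist, and $\mathcal J_q$ is not predictable from examples alone.

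All our hardness results need only $\mathrm H_q$.

**Proposition 3.4.** *$\mathrm{LPN}_q$ implies $\mathrm H_q$. Moreover, $\mathrm H_q$ holds for every $q$ if one-way functions exist and Boolean functions depending on $\lceil\log_2n\rceil$ of $n$ variables are not predictable from examples.*

The proof is in the appendix.

## 4 A General Reduction

Throughout, for $n\ge2$ we put

$$t=\lceil\log_2n\rceil,\qquad u=\lceil\sqrt t\,\rceil,\qquad\kappa=tu.$$

**Definition 4.1 (Guarded tests and rich classes).** A *guarded test* with parameters $(n,N)$ is a conjunction

$$F=D\wedge T_1\wedge\dots\wedge T_\kappa$$

of affine tests on $\mathbb F_q^N$, where $D$ has arity $t$ and each $T_j$ has arity three.

A class with input alphabet $\Sigma$ and output set $Y$ is *$q$-rich* if there are a surjection $\mathsf{dec}\colon\Sigma^b\to\mathbb F_q$, distinct $y_0,y_1\in Y$, and a polynomial $S$ with the following property. For every guarded test $F$ with parameters $(n,N)$, the function

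$$(\Sigma^b)^N\to Y,\qquad x\mapsto y_{F(\mathsf{dec}(x_1),\dots,\mathsf{dec}(x_N))}$$

has a representation of size at most $S(n+N)$.

One-way functions yield a stateless signature scheme with deterministic verification, in which honest signatures are always accepted and signatures on new messages cannot be forged under chosen-message attack [18, 23]. We fix such a scheme, with messages in $\mathbb F_q^n$ and security parameter $n$.

We encode signed messages using the Hadamard linear proof of Arora et al. [3]. For a vector $z$, let $\mathsf{msg}(z)$ denote its first $n$ coordinates.

**Lemma 4.2.** *There is a polynomially bounded, efficiently computable $N=N(n)\ge n$ with the following property. Each verification key $vk$ determines a set of valid vectors in $\mathbb F_q^N$ and a distribution $\mathcal T_{vk}$ on affine tests of arity three such that:*

1. *From $vk$, a message $v$ and an accepted signature on $v$, one can compute in polynomial time a valid $z$ with $\mathsf{msg}(z)=v$.*
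2. *From $vk$ and $z$, one can decide in polynomial time whether $z$ is valid and, if so, compute an accepted signature on $\mathsf{msg}(z)$.*
3. *A test drawn from $\mathcal T_{vk}$ accepts every valid vector. It accepts each invalid vector with probability at most $3/4$.*

*Proof.* Take a polynomial-size NAND circuit whose inputs are the bits of the key, the bits of a signature, and $q-1$ bits for each coordinate of the message. The circuit recovers each coordinate by adding its bits modulo $q$, and then runs the verifier.

Introduce variables $w=(w_1,\dots,w_\nu)$ over $\mathbb F_q$: the first $n$ for the message, and one for each input and gate. Impose these equations:

- each input variable satisfies $x^2=x$, and the key inputs equal the bits of $vk$;
- each message coordinate is the sum of its bits;
- each gate $x$ with inputs $x',x''$ satisfies $x=1-x'x''$;
- the output is $1$.

An accepted signature gives a solution. Conversely, every solution contains an accepted signature on its first $n$ coordinates.

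Let $N=\nu+\nu^2$ and write $z=(w,Z)$, with $Z$ a $\nu\times\nu$ matrix. Replacing each product $w_iw_j$ by $Z_{ij}$ turns the equations into affine equations $\Lambda_j(z)=0$. Call $z$ *valid* if it satisfies all of these and $Z=ww^{\mathsf T}$. This gives (1) and (2).

To sample a test, choose $\alpha,\beta\in\mathbb F_q^\nu$ and scalars $c_j\in\mathbb F_q$ uniformly and independently. The test accepts if

$$\langle\alpha,w\rangle\,\langle\beta,w\rangle=\alpha^{\mathsf T}Z\beta+\sum_jc_j\Lambda_j(z).$$

It depends on three affine forms and accepts all valid vectors.

Let $z$ be invalid. If some $\Lambda_j(z)\ne0$, then the right-hand side is uniform given $\alpha$ and $\beta$, so the test accepts with probability $1/q$. Otherwise $\Delta=Z-ww^{\mathsf T}\ne0$, and the test rejects exactly when $\alpha^{\mathsf T}\Delta\beta\neq0$. This has probability at least $(1-1/q)^2\ge1/4$. ∎

**Theorem 4.3.** *Under $\mathrm H_q$, no $q$-rich class is predictable with queries.*

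*Proof.* Suppose $\mathcal A$ predicts a $q$-rich class with queries. We construct a predictor $\mathcal B$ for $\mathcal J_q$ that uses examples alone. Let its target be $D$ on $\mathbb F_q^n$, with distribution $\mu$.

*The simulation.* First $\mathcal B$ generates a key pair. To encode a message $v$, it signs $v$, computes a valid vector by Lemma 4.2(1), and replaces each coordinate by a fixed preimage under $\mathsf{dec}$. Call the result $\mathsf{enc}(v)$. It runs $\mathcal A$ with input length $bN$ and size bound $S(n+N)$, as follows.

- When $\mathcal A$ requests an example, $\mathcal B$ draws $(v,D(v))$ and returns $(\mathsf{enc}(v),y_{D(v)})$.
- When $\mathcal A$ asks a query, $\mathcal B$ decodes it to a vector $z$. If $z$ is invalid, it answers $y_0$. If $z$ is valid and $\mathsf{msg}(z)$ occurred in an earlier example, it answers with that example's label. Otherwise it aborts.
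- On challenge $v$, it passes $\mathsf{enc}(v)$ to $\mathcal A$. It outputs $1$ if $\mathcal A$ guesses $y_1$, and $0$ otherwise.

*An honest run.* For the analysis only, draw $T_1,\dots,T_\kappa$ from $\mathcal T_{vk}$, independently of each other and of all other randomness given $vk$. Put

$$F(z)=D(\mathsf{msg}(z))\wedge T_1(z)\wedge\dots\wedge T_\kappa(z).$$

This is a guarded test, so richness gives a corresponding target $f$ of size at most $S(n+N)$. On valid vectors $F$ agrees with $D\circ\mathsf{msg}$. Hence the examples above are correctly labelled by $f$, and the correct answer to the challenge is $y_{D(v)}$.

Run $\mathcal A$ with the same coins, examples and challenge, but answer its queries by $f$. For fixed keys and tests, this is a legitimate run on the distribution $\mathsf{enc}(\mu)$. It therefore succeeds with probability at least $1/2+1/P'(n)$, for some polynomial $P'$ and all large $n$.

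*Comparing the runs.* The two runs coincide unless one of two events happens in the simulated run.

The first is that an invalid query passes all $\kappa$ tests. Given $vk$, the simulated run is independent of the tests. If it makes at most $Q=n^{O(1)}$ queries, Lemma 4.2(3) bounds the probability of this event by $Q(3/4)^\kappa$. This is negligible, because $\kappa\ge(\log_2n)^{3/2}$.

The second is that $\mathcal B$ aborts. By Lemma 4.2(2), the offending query yields an accepted signature on a message that has not been signed. The labelled examples $(v,D(v))$ are independent of the keys, so we may fix those that maximize the probability of aborting. What remains is a polynomial-size forger that uses the secret key only through a signing oracle. Thus this event also has negligible probability, uniformly in $D$ and $\mu$.

It follows that $\mathcal B$ succeeds with probability at least $1/2+1/(2P'(n))$ for large $n$, contradicting $\mathrm H_q$. ∎

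## 5 Solvable Groups

We now build the two layers of Section 2.2 in an arbitrary solvable group. Each layer computes in a chief factor $K/L$. Correctness modulo $L$ would not be enough, since the learner sees the whole group element and the part in $L$ could reveal the secret tests. The first lemma chooses a factor for which this part can be erased. The minimal choice of $K$ follows Idziak et al. [21].

**Lemma 5.1.** *Let $H$ be solvable and let $R\trianglelefteq H$ satisfy $\gamma_\infty(R)\ne1$. There are normal subgroups $L<K$ of $H$ such that:*

1. *$V=K/L$ is a chief factor on which $R$ acts non-trivially;*
2. *$K$ is nilpotent;*
3. *for each $y\in K\setminus L$ there is a one-variable expression $\pi$ that takes the constant value $1$ on $L$ and a constant value in $K\setminus\{1\}$ on $yL$.*

*Proof.* Choose $K$ minimal among the non-trivial normal subgroups of $H$ with $[K,R]=K$. Such subgroups exist, as $\gamma_\infty(R)$ is one. Since $R$ is normal we have $K\le R$, and iterating $K=[K,R]$ gives $K\le\gamma_\infty(R)$.

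Let $L$ be maximal among the normal subgroups of $H$ properly contained in $K$. Then $V$ is a chief factor, hence an elementary abelian group and an irreducible $H$-module. As $[K,R]\not\le L$, we have (1).

Put $L_0=L$ and $L_{i+1}=[L_i,R]$. This descending chain of normal subgroups of $H$ stabilizes at a subgroup $M<K$ with $[M,R]=M$. By minimality, $L_c=1$ for some $c$. The three subgroups lemma gives $[L_i,\gamma_j(R)]\le L_{i+j}$ by induction on $j$. So $\gamma_\infty(R)$ centralizes $L$, and in particular $L$ is central in $K$. Since $K/L$ is abelian, (2) follows.

The fixed points of $R$ in $V$ form a proper $H$-submodule, which must be zero. We can therefore choose $r_1,\dots,r_c\in R$ successively so that $[y,r_1,\dots,r_i]\notin L$ for every $i$. Let $\pi(x)=[x,r_1,\dots,r_c]$. For $x\in K$, $l\in L_i$ and $r\in R$,

$$\begin{aligned}[xl,r]&=[x,r]^l\,[l,r]&&\text{(commutator identity)}\\&=[x,r]\,[l,r]&&\text{($[x,r]\in K$ and $L$ is central in $K$)},\end{aligned}$$

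and $[l,r]\in L_{i+1}$. Applying this $c$ times shows that $\pi(xl)=\pi(x)$ for all $x\in K$ and $l\in L$. Finally, $\pi(1)=1$ and $\pi(y)\in K\setminus L$. ∎

The next lemma is an exact form of the Fourier construction of Barrington, Straubing and Thérien [6].

**Lemma 5.2.** *In the setting of Lemma 5.1, let $V$ have characteristic $p$ and let $C$ be its centralizer in $H$. Let $U\le H/C$ be an elementary abelian $q$-group with $q\ne p$, and let $1\ne g\in U$.*

*There are a homomorphism $\chi\colon U\to\mathbb F_q$ with $\chi(g)=1$ and an element $h\in K\setminus\{1\}$ with the following property. For every $k\ge1$ and $\psi\colon\mathbb F_q^k\to\{0,1\}$, some expression $E_\psi$ over $H$ of size $O(kq^k)$ satisfies*

$$E_\psi(x_1,\dots,x_k)=h^{\psi(\chi(x_1C),\dots,\chi(x_kC))}$$

*whenever all $x_iC$ lie in $U$.*

*Proof.* The group $H/C$ acts faithfully on $V$. By Maschke's theorem, $g$ acts non-trivially on some irreducible $\mathbb F_p[U]$-submodule $W$ of $V$. As $U$ is abelian, the image of $\mathbb F_p[U]$ in the endomorphism ring of $W$ is a field $\mathbb K$.

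The element $g$ acts as a primitive $q$-th root of unity $\zeta\in\mathbb K$. Every $x\in U$ acts as a $q$-th root of unity, which we write as $\zeta^{\chi(x)}$. This defines $\chi$.

Fix $y\in K$ whose class $\bar y$ is a non-zero element of $W$. Take $\pi$ from Lemma 5.1(3) and put $h=\pi(y)$. Since $q$ is invertible in $\mathbb K$, Fourier inversion gives coefficients $c_\alpha\in\mathbb K$ with

$$\psi(a)=\sum_{\alpha\in\{0,\dots,q-1\}^k}c_\alpha\zeta^{\langle\alpha,a\rangle}.$$

Choose $y_\alpha\in K$ representing $c_\alpha\bar y$, and define, in any fixed order,

$$E(x_1,\dots,x_k)=\prod_\alpha y_\alpha^{\,x_1^{\alpha_1}\cdots x_k^{\alpha_k}}.$$

Its value lies in $K$. Writing $V$ additively and putting $a_i=\chi(x_iC)$, we get

$$\begin{aligned}E(x)L&=\textstyle\sum_\alpha\zeta^{\langle\alpha,a\rangle}c_\alpha\bar y&&\text{(definition of $\chi$)}\\&=\psi(a)\,\bar y&&\text{(choice of the $c_\alpha$)}.\end{aligned}$$

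So $E(x)\in L$ when $\psi(a)=0$, and $E(x)\in yL$ when $\psi(a)=1$. The expression $E_\psi=\pi(E)$ has the required value and size. ∎

The variables of an expression range over the whole group. We need a way to map them into a subgroup to which Lemma 5.2 applies.

**Lemma 5.3.** *Every non-trivial solvable group $H$ has a normal elementary abelian subgroup $U$ and a constant-free word $\omega$ whose values all lie in $U$ and are not all trivial.*

*Proof.* Let $A$ be the last non-trivial term of the derived series. It is abelian and is generated by the values of an iterated commutator word $\delta$, which is a single variable if $A=H$. Let $e$ be the exponent of $A$ and $q$ a prime dividing $e$. Take $U=\{a\in A:a^q=1\}$ and $\omega=\delta^{e/q}$. If every value of $\omega$ were trivial, then $A$ would have exponent dividing $e/q$. ∎

We also use a standard fact:

$(\ast)$ A group acting faithfully and irreducibly on a finite vector space of characteristic $p$ has no non-trivial normal $p$-subgroup.

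Indeed, the fixed space of a normal $p$-subgroup is non-zero and invariant, so it is the whole space.

**Theorem 5.4.** *Let $G$ be a solvable group of Fitting length at least three. For some prime $q$ dividing $|G|$, expressions over $G$ and programs over $G$ are both $q$-rich. Hence, under $\mathrm H_q$, neither class is predictable with queries.*

*Proof.* *Choosing the factors.* Apply Lemma 5.1 to $G$ and $R=\gamma_\infty(G)$. This gives a chief factor $V_2$, of characteristic $r$ say. Let $H=G/C_G(V_2)$. Since $R$ acts non-trivially on $V_2$, its image $\gamma_\infty(H)$ is non-trivial.

Apply Lemma 5.1 again, now to $H$ with $R=H$. This gives a chief factor $V_1=K_1/L_1$ of $H$, of characteristic $p$ say. The group $H_0=H/C_H(V_1)$ is non-trivial.

Lemma 5.3 for $H_0$ gives a normal elementary abelian $q$-subgroup $U$ and a word $\omega$ in $d$ variables. By $(\ast)$, $q\ne p$. Fix $x^*\in G^d$ such that the image $g$ of $\omega(x^*)$ in $H_0$ is non-trivial.

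*The inner layer.* Lemma 5.2 for $V_1$, $U$ and $g$ gives a homomorphism $\chi$, an element $h_1\in K_1\setminus\{1\}$, and expressions $E_\psi$ over $H$. We regard these as expressions over $G$ by lifting their constants.

As $K_1$ is nilpotent, its Sylow $r$-subgroup is normal in $H$, and so is trivial by $(\ast)$. Some power $g_1=h_1^e$ therefore has prime order $p'\ne r$.

*The outer layer.* Apply Lemma 5.2 to $V_2$, the subgroup $\langle g_1\rangle$ of $H$, and the element $g_1$. We obtain $h\in G\setminus\{1\}$. Taking $\psi$ to be the indicator of the all-ones vector, we also obtain an expression $\mathrm{And}_k$ of size $O(k\,p'^{\,k})$. If its arguments have images $g_1^{b_1},\dots,g_1^{b_k}$ in $H$, with $b_i\in\{0,1\}$, then its value in $G$ is exactly $h^{b_1\wedge\dots\wedge b_k}$.

*Decoding the input.* For $x\in G^d$, let $\mathsf{digit}(x)\in\mathbb F_q$ be the value of $\chi$ on the image of $\omega(x)$ in $H_0$. Then $\mathsf{digit}(1,\dots,1)=0$ and $\mathsf{digit}(x^*)=1$. A *block* consists of $q-1$ tuples from $G^d$, and $\mathsf{dec}$ adds their digits. This map is onto $\mathbb F_q$.

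Consider $N$ blocks $(x_{i,j})_j$ that decode to $z\in\mathbb F_q^N$. For an affine form $\ell(z)=c_0+\sum_ic_iz_i$ with $0\le c_i<q$, put

$$X_\ell=\omega(x^*)^{c_0}\prod_{i=1}^N\prod_{j=1}^{q-1}\omega(x_{i,j})^{c_i}.$$

This expression has size $O(N)$. On every input its image in $H_0$ lies in $U$ and has $\chi$-value $\ell(z)$. Consequently, for an affine test $T=\psi(\ell_1,\dots,\ell_k)$, the expression

$$X_T=E_\psi(X_{\ell_1},\dots,X_{\ell_k})^e$$

has size $O(kq^kN)$ and has image $g_1^{T(z)}$ in $H$.

*Computing a guarded test.* Given $F=D\wedge T_1\wedge\dots\wedge T_\kappa$, split the $T_j$ into $u$ groups of $t$ tests. The conjunctions $F_1,\dots,F_u$ of these groups are affine tests of arity $3t$. The expression

$$\mathrm{And}_{u+1}(X_D,X_{F_1},\dots,X_{F_u})$$

has value $h^{F(z)}$ on every input. Its size is $O(u\,p'^{\,u}\cdot t\,q^{3t}N)=n^{O(1)}N$. So expressions are $q$-rich, with $y_0=1$ and $y_1=h$.

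For programs, let one Boolean variable choose between $(1,\dots,1)$ and $x^*$ for each tuple $x_{i,j}$. Every factor of the expression becomes one instruction, and $\mathsf{dec}$ becomes the sum of $q-1$ bits. The final claim follows from Theorem 4.3. ∎

## 6 Modular Circuits

The reduction also applies to circuits. In this section $\mathsf{dec}$ adds $q-1$ bits modulo $q$, and $[\,\cdot\,]$ denotes the indicator of a condition. Any affine equation in the decoded vector $z\in\mathbb F_q^N$ is then tested by one $\mathrm{MOD}_q$ gate with $O(N)$ wires.

**Lemma 6.1.** *Let $p\ne q$ be primes. Every function $\mathbb F_q^k\to\mathbb F_p$ is an $\mathbb F_p$-linear combination of the $q^{k+1}$ functions $a\mapsto[\langle\alpha,a\rangle=\beta]$, where $\alpha\in\mathbb F_q^k$ and $\beta\in\mathbb F_q$.*

*Proof.* For each $v\in\mathbb F_q^k$ we have

$$\sum_\alpha\bigl([\langle\alpha,a-v\rangle=0]-[\langle\alpha,a-v\rangle=1]\bigr)=q^k\,[a=v],$$

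and $q$ is invertible modulo $p$. ∎

At depth two we combine this with the polynomials of Barrington, Beigel and Rudich [5], as in known subexponential circuits for conjunction [19, 20].

**Theorem 6.2.** *Let $q$ be prime. The following classes are $q$-rich, and hence are not predictable with queries under $\mathrm H_q$:*

1. *$\mathrm{MOD}_m\circ\mathrm{MOD}_q$ circuits, if $m$ has two distinct prime divisors $p,r$, both different from $q$;*
2. *$\mathrm{MOD}_r\circ\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuits, for primes $p\ne q$ and $r\ne p$.*

*Proof.* Let $F=D\wedge T_1\wedge\dots\wedge T_\kappa$ be a guarded test.

(1) Let $\sigma=\sum_j(1-T_j)$ count the tests that reject. Let $p^a$ and $r^b$ be the least powers of $p$ and $r$ that exceed $\sqrt\kappa$. Since $0\le\sigma\le\kappa<p^ar^b$, we have $\sigma=0$ if and only if both $p^a$ and $r^b$ divide $\sigma$.

By Lucas' theorem,

$$I_p=\prod_{i=0}^{a-1}\Bigl(1-\binom{\sigma}{p^i}^{p-1}\Bigr)\equiv[\,p^a\text{ divides }\sigma\,]\pmod p.$$

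Each binomial coefficient is an elementary symmetric polynomial in the bits $1-T_j$. Thus $I_p$ is a multilinear polynomial in the $T_j$ of degree less than $p^a=O(\sqrt\kappa)$. It has $2^{O(\sqrt\kappa\log(\kappa+1))}$ monomials, which is $n^{O(1)}$ because $\kappa=O(t^{3/2})$. Each monomial, also after multiplication by $D$, is an affine test of arity $O(t)$. Define $I_r$ in the same way.

By Lemma 6.1, there are sums $A$ and $B$ of $n^{O(1)}$ $\mathrm{MOD}_q$ gates, with repetitions, such that

$$A\equiv1-D\,I_p\pmod p,\qquad B\equiv1-I_r\pmod r.$$

Then $F=1$ if and only if $p\mid A$ and $r\mid B$. The residues $(m/p)A$ and $(m/r)B$ lie in subgroups of $\mathbb Z_m$ of coprime orders, so their sum vanishes exactly when both vanish. One $\mathrm{MOD}_m$ gate applied to $(m/p)A+(m/r)B$ therefore computes $F$.

(2) Write $F=D\wedge F_1\wedge\dots\wedge F_u$ as in the proof of Theorem 5.4. By Lemma 6.1, each of these $u+1$ bits is congruent modulo $p$ to a sum of $n^{O(1)}$ $\mathrm{MOD}_q$ gates. An affine equation over $\mathbb F_p$ in these bits is thus tested by a $\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuit.

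By Lemma 6.1 again, $1-F$ is congruent modulo $r$ to a sum of $O(p^u)$ such circuits. A $\mathrm{MOD}_r$ gate on this sum computes $F$. ∎

## 7 Examples

We now compare the hardness results with what can be learned. The following positive statement is a consequence of the weighted automata method of [8, 14] and is not new. We prove it in the appendix for completeness.

**Proposition 7.1.** *If the derived subgroup $G'$ is nilpotent, then programs and expressions over $G$ are exactly learnable in polynomial time from value and equivalence queries.*

**Permutation branching programs.** For $G=S_4$, the proof of Theorem 5.4 takes $V_2$ to be the Klein four-group, $H=S_3$, $V_1=A_3$ and $q=2$. The output element $h$ is a double transposition, so it moves every point. Both acceptance conditions of Section 3 therefore compute the guarded test. With Proposition 3.4 and the width-three algorithm of [8], we obtain the following.

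**Corollary 7.2.** *Under LPN, permutation branching programs of width $w$ are predictable with membership queries if and only if $w\le3$.*

**Groups with abelian Sylow subgroups.** In such a group every nilpotent quotient is abelian. Fitting length at most two then implies that $G'$ is nilpotent, so Theorem 5.4 and Proposition 7.1 cover all solvable cases.

**Corollary 7.3.** *Let $G$ be solvable with abelian Sylow subgroups, and assume $\mathrm H_q$ for the primes $q$ dividing $|G|$. Expressions over $G$ are learnable in polynomial time from value and equivalence queries if and only if $G$ has Fitting length at most two. The same holds for programs.*

**Circuits with one modulus.** If $q$ divides $m$, a $\mathrm{MOD}_q$ gate becomes a $\mathrm{MOD}_m$ gate when each wire is repeated $m/q$ times. Theorem 6.2 therefore gives hardness for $\mathrm{MOD}_m$ circuits at depth two when $m$ has three distinct prime divisors, and at depth three when it has two. Ordinary LPN suffices for even $m$, for example for depth-two $\mathrm{MOD}_{30}$ and depth-three $\mathrm{MOD}_6$ circuits.

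**Values versus membership.** Consider the dihedral group of order $30$, with rotation $\rho$ of order $15$ and reflection $\tau$. Modulo $15$, the sum entering the top gate of a $\mathrm{MOD}_{15}\circ\mathrm{MOD}_2$ circuit has the form $c+\sum_jc_j(-1)^{\ell_j(x)}$, with the $\ell_j$ affine over $\mathbb F_2$. The program $\rho^c\prod_j(\rho^{c_j})^{\tau^{\ell_j(x)}}$ has value $1$ exactly when the circuit accepts.

By Proposition 7.1, programs over this group are learnable when queries return the group element. By Theorem 6.2, under LPN they are not learnable when queries only say whether that element is $1$.

## 8 Conclusion

We have shown that a conjunction of slightly more than logarithmically many secret affine tests is enough to make queries useless. Under LPN this determines the widths at which permutation branching programs can be learned. Under LPN over prime fields, it rules out efficient learning for all solvable groups of Fitting length at least three.

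**Related Work.** The use of signatures against queries is due to Angluin and Kharitonov [2]. The test in Lemma 4.2 comes from [3], and checking a linear proof with hidden queries is familiar from argument systems [9, 22]. Our contribution is to place those hidden queries inside the target, and to realize them with exact output values in every solvable group of Fitting length at least three.

Short conjunctions over groups and composite moduli appear in [5, 6, 19, 20]. Idziak et al. [21] use them to prove that solving equations is hard from Fitting length three onwards, under the exponential time hypothesis. That is a worst-case result about a given expression, and it does not address prediction.

General branching programs of width three simulate DNF formulas [13], so their hardness follows from [2] and the results of Daniely and Vardi [12], assuming local pseudorandom generators. That simulation uses layers that are not permutations. Boneh et al. [11] propose a pseudorandom function in depth-three modular circuits. Its security would imply hardness of learning those circuits with queries, but it rests on a conjecture specific to the construction.

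Gavaldà and Thérien [15] argue that extending the known learning techniques to larger classes of monoids appears to require new circuit lower bounds or a DNF learner. Exponential lower bounds are now known for $\mathrm{MOD}_{15}\circ\mathrm{MOD}_2$ [24]. Theorem 6.2 shows that, under LPN, this class nevertheless has no polynomial-time query learner.

**Future Work.** We do not resolve the groups of Fitting length two whose derived subgroup is not nilpotent, such as $S_3\wr C_2$. Programs over this group involve sums modulo $3$ of signs of quadratic forms over $\mathbb F_2$. Our method would need conjunctions of $k$ tests in size $2^{o(k)}$ for such sums, which the constant degree hypothesis of [6] excludes. Depth-two $\mathrm{MOD}_6$ circuits also remain open, because our construction uses three primes.

## A Omitted proofs

*Proof of Proposition 3.4.* On Boolean inputs, a function of $\lceil\log_2n\rceil$ variables is a member of $\mathcal J_q$. This proves the second claim, whose hardness assumption goes back to [10].

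Assume $\mathrm{LPN}_q$. For small $\eta$, a list of $\lambda^2$ samples is statistically far from uniform, since its last coordinates lie close to a linear code of dimension at most $\lambda$. Two efficiently samplable distributions that are statistically far and computationally indistinguishable yield a one-way function [17].

For unpredictability we use the usual encryption from LPN [16], with a repetition code. Suppose $\mathcal B$ predicts $\mathcal J_q$ with advantage $1/P(n)$ from at most $M(n)$ examples, where $P$ and $M$ are polynomials. Put $k=\lceil\log_2\lambda\rceil$ and $n=(\lambda+1)k$. Choose an integer $c\ge1$ with $2P(n)(M(n)+1)\le\lambda^c$ for all large $\lambda$, and set $\eta=4^{-c-1}$.

To encrypt a bit $\beta$, take $k$ fresh samples $(a_i,b_i)$ and output $(a_i,b_i+\beta)_{i\le k}\in\mathbb F_q^n$. Define $D_\theta((a_i,y_i)_{i\le k})=1$ if and only if $y_i-\langle a_i,\theta\rangle=1$ for more than $k/2$ indices. Since $k\le\lceil\log_2n\rceil$, this function lies in $\mathcal J_q$.

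For LPN samples, $D_\theta$ recovers $\beta$ whenever fewer than $k/2$ noise terms are non-zero. Its error probability is therefore at most

$$2^k\eta^{k/2}=2^{-ck}\le\lambda^{-c}.$$

A distinguisher encrypts $M(n)+1$ independent uniform bits. It gives the first $M(n)$ ciphertexts to $\mathcal B$, labelled by their bits, and uses the last as the challenge. It accepts if $\mathcal B$ guesses the last bit.

With LPN samples, all the bits agree with $D_\theta$ except with probability $1/(2P(n))$. So the distinguisher accepts with probability at least $1/2+1/(2P(n))$. With uniform samples, the last bit is independent of everything $\mathcal B$ sees, and it accepts with probability $1/2$. This contradicts $\mathrm{LPN}_q$. ∎

*Proof of Proposition 7.1.* We use the following result of [7]. Over a fixed finite field, a sum of $M$ products $\prod_{i=1}^N\varphi_i(x_i)$ is exactly learnable from value and equivalence queries in time polynomial in $M$ and $N$.

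For each prime $p$ dividing $|G|$, let $N_p$ be the product of the Sylow subgroups of $G'$ for the primes other than $p$. These subgroups are normal in $G$ and have trivial intersection. The group $G/N_p$ has the normal $p$-subgroup $G'/N_p$, with abelian quotient.

By $(\ast)$, every irreducible representation of $G/N_p$ over a finite field of characteristic $p$ factors through that abelian quotient. Over a large enough such field, they are all one-dimensional. The regular representation of $G/N_p$, of dimension $d$ say, is then upper triangular in a suitable basis.

An entry of a product of $s$ upper triangular $d\times d$ matrices is a sum over $O(s^d)$ non-decreasing sequences of indices. For a program or expression of size $s$, each summand is a product of factors that depend on at most one variable. Every matrix entry of the target is therefore learnable.

Run one learner for each entry of each of these representations. A value query to the target supplies all entries. To form a joint hypothesis, output the element of $G$ with the predicted entries, or $1$ if there is none. The representations together are faithful, so a counterexample to the joint hypothesis is a counterexample for at least one learner. There are constantly many learners, so the total time is polynomial. ∎
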